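\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Per}{\mathscr{P}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\Dir}{\mathcal{D}}

\title[Eigenvalue Decay and Reconstruction]{Eigenvalue Decay and Reconstruction for \\
Lorentzian Surfaces: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given for the theorems of Finster and M\"uller on the fermionic
signature operator of a globally hyperbolic surface. The $1/n$-decay of the eigenvalues
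is derived from current conservation and Wirtinger's inequality, with a constant which no
longer depends on the regularity of the boundary. The reconstruction theorems are
obtained by reading off the metric in light-cone coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kac's question about the shape of a drum~\cite{kac} asks how much geometry is contained in
the spectrum of the Laplacian. Finster and M\"uller~\cite{FM} carried this question over to
Lorentzian signature, replacing the Laplacian by the fermionic signature operator
of~\cite{FR}. Besides trace formulas, length estimates and examples, their paper contains
three theorems: a bound on the decay of the eigenvalues~\cite[Theorem~3.7]{FM}, and a flat
and a curved version of a reconstruction theorem~\cite[Theorems~2.14 and~4.11]{FM}.
Here we give short proofs of all three, without using any result of~\cite{FM}.
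The eigenvalue bound comes out in a stronger form.

We first recall the setting in the Minkowski plane (Section~\ref{secdrum}) and describe
the eigenvalue bound (Section~\ref{secsummary}). Section~\ref{seccurved} is devoted to
surfaces with curvature and to the reconstruction problem. In both cases we explain
which ideas are taken from earlier work and what makes the proof shorter.

\subsection{The Minkowski Drum} \label{secdrum}
Let~$\R^{1,1}$ be the plane with the metric~$dt^2-dx^2$. A \emph{Minkowski drum} is a bounded,
globally hyperbolic domain~$M \subset \R^{1,1}$. As in~\cite[Sections~2.1 and~3.3]{FM}, we
place its left and right corners at~$(0,0)$ and~$(0,b)$ and write its future and past
boundaries as graphs,
\begin{equation} \label{drum}
M = \big\{ (t,x) \::\: 0<x<b,\;\; T_-(x) < t < T_+(x) \big\} \:.
\end{equation}
The boundary is nowhere timelike. This means that the functions~$T_- \leq T_+$ are
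$1$-Lipschitz. They vanish at~$0$ and~$b$, so that~$M$ lies in the causal diamond~$D$ over
the segment~$\{0\} \times (0,b)$. Nothing else will be assumed on~$T_\pm$.

We use the matrices
\[ \gamma^0 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} , \qquad
\gamma^1 = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} , \qquad
\Gamma = \gamma^0 \gamma^1 = \begin{pmatrix} -1 & 0 \\ 0 & 1 \end{pmatrix} \]
and the Dirac operator~$\Dir = i \gamma^0 \partial_t + i \gamma^1 \partial_x$.
For a mass~$m \geq 0$, the Dirac equation $\Dir \psi = m \psi$ takes the form
\begin{equation} \label{dirac}
\partial_t \psi + \Gamma\, \partial_x \psi = -i m \gamma^0 \psi \:.
\end{equation}
The two components of~$\psi$ are called left- and right-handed.
A solution in~$D$ is determined by its values at~$t=0$. In this way, the solutions form the
Hilbert space~$\Hil_m = L^2((0,b), \C^2)$ with scalar product
\[ (\psi | \phi) = 2 \pi \int_0^b \la \psi, \phi \ra(0,x)\: dx \:, \]
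where~$\la .,. \ra$ is the standard scalar product of~$\C^2$, anti-linear in the first argument.
The \emph{fermionic signature operator}~$\Sig$ is the bounded self-adjoint operator on~$\Hil_m$
which represents the space-time inner product,
\begin{equation} \label{Sdef}
(\psi | \Sig \phi) = \bra \psi | \phi \ket := \int_M \la \psi, \gamma^0 \phi \ra\: dt\, dx \:.
\end{equation}

\subsection{The Result for the Minkowski Drum} \label{secsummary}
Let~$\lambda_1, \lambda_2, \ldots$ be the eigenvalues of~$\Sig$, repeated according to
multiplicity and ordered by decreasing absolute value. The estimate
in~\cite[Theorem~3.7]{FM} reads
\begin{equation} \label{FMbound}
|\lambda_n| \leq (1+mb) \Big( 1 + 4 \sum_\pm \mathrm{TV}_{[0,b]}\, T'_\pm \Big)\, \frac{b}{n} \:,
\end{equation}
where~$\mathrm{TV}$ is the total variation. It is left open there whether the total variation is
really needed. We show that it is not. For every Minkowski drum (Theorem~\ref{thmdecay}),
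\begin{equation} \label{newbound}
|\lambda_n| \leq \frac{6}{\pi^2}\: (1+mb)\, \frac{b}{n} \:.
\end{equation}
Since~$6<\pi^2$, this implies~\eqref{FMbound}. The rate~$1/n$ is attained by a triangle
(see~\cite[Example~3.6]{FM}).

The proof in~\cite{FM} passes to primitives of the wave functions, integrates by parts
in both arguments of~\eqref{Sdef}, and applies the min-max principle to the high Fourier modes.
This produces boundary terms containing~$T''_\pm$. They are controlled by pointwise estimates,
for which the Dirac propagator is computed in terms of Bessel functions.
We keep the primitives and the min-max principle, but we integrate by parts only once,
using a variant of the identity in~\cite[Section~3.2]{FM}.
The new step is the choice of the subspace. Instead of removing Fourier modes, we require
that the primitive \emph{vanishes at finitely many points of the boundary}. Along the
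boundary, its derivative is controlled by the conserved current, up to a rotation which
absorbs the mass. Hence Wirtinger's inequality applies, and neither the propagator nor
any pointwise estimate is needed.

Estimating singular values by subdividing an interval is a classical method
(see~\cite{BS, EEH}). It has been applied in~\cite{lomakina, ushakova} to Hardy operators with
two variable limits of integration. For~$m=0$, the blocks of~$\Sig$ are operators of this kind.

\subsection{Lorentzian Surfaces in the Massless Case} \label{seccurved}
Now let~$(M,g)$ be a connected, oriented, time-oriented, globally hyperbolic surface, and
let~$N$ be a non-compact, smooth, spacelike Cauchy surface. Thus~$N$ is an open arc which every
inextendible causal curve meets exactly once. The solutions of the massless Dirac equation are
identified with their left- and right-handed initial data,
\[ \Hil_0 = L^2(N, SN) \oplus L^2(N, SN) \:, \]
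where~$SN$ is the spinor bundle of~$N$, a Hermitian line bundle. The scalar product is again
$2\pi$ times the $L^2$-scalar product. The space-time inner product is the integral of
the spin scalar product against the volume measure~$d\mu$ of~$g$.
We assume that, for smooth initial data with compact support, this integral converges and
defines a bounded form on~$\Hil_0$. This is what is needed in order to define~$\Sig$
by~$(\psi | \Sig \phi) = \bra \psi | \phi \ket$. It holds for Minkowski drums and for all surfaces of
finite lifetime, which is the class considered in~\cite{FM} (see~\cite[Proposition~3.5]{FR}).

The spectrum of~$\Sig$ does not determine~$M$ (see~\cite[Example~2.4]{FM}). The reconstruction
theorems state that~$\Sig$ together with the functions on~$N$ does
(Theorem~\ref{thmrec} and Corollary~\ref{corflat}).
From~\cite[Section~4.4]{FM} we take the use of Gelfand duality and the idea of localizing~$\Sig$
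to two intervals of~$N$. We simplify the proof in two places.
First, in~\cite{FM} the surface is embedded in~$\R^{1,1}$ by solving a wave equation for the conformal
factor, followed by holonomy and distance arguments for the resulting flat metric.
We simply label each point by the two points where its light rays hit~$N$.
This construction is known (see~\cite{kim1} and~\cite[Proposition~2.1]{kim2}), and we include the
short proof. In these coordinates, the integral kernel of~$\Sig$ is the conformal factor itself.
Second, we measure the localized operators in the operator norm instead of the
Hilbert-Schmidt norm. This norm is always finite, and two elementary bounds for it replace
the computation with Green's functions.

\section{The Massive Case} \label{secmassive}
The aim of this section is the following result, which includes the case~$m=0$.

\begin{Thm} \label{thmdecay}
For every drum~\eqref{drum} and every~$m \geq 0$, the operator~$\Sig$ is compact, and its
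eigenvalues satisfy~\eqref{newbound} for all~$n \geq 1$.
\end{Thm}

\subsection{Periodic Solutions and Current Conservation}
Let~$\Per$ be the space of finite sums of plane waves
\[ e^{ipx}\, e^{-it (p \Gamma + m \gamma^0)}\, c \qquad \text{with} \qquad
p \in \tfrac{2\pi}{b}\, \Z \:,\quad c \in \C^2 \:. \]
These are smooth solutions of~\eqref{dirac} on all of~$\R^{1,1}$, and they are $b$-periodic in~$x$.
Their initial values are exactly the trigonometric polynomials. Therefore, by restriction
to~$D$, the space~$\Per$ is a dense subspace of~$\Hil_m$.

Let~$T$ be a $1$-Lipschitz function on~$[0,b]$ with~$T(0)=T(b)$. We set
\[ W = 1 - T'\, \Gamma \:, \qquad \|\phi\|_T^2 = \int_0^b |\phi(T(x),x)|^2\: dx \:,
\qquad \|\phi\|^2 = \int_0^b |\phi(0,x)|^2\: dx \:. \]
Note that~$(\phi|\phi) = 2 \pi\, \|\phi\|^2$.
For smooth functions~$A$ and~$B$ which are $b$-periodic in~$x$, the divergence theorem reads
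\begin{equation} \label{gauss}
\int_0^b \!\! \int_0^{T(x)} (\partial_t A + \partial_x B)\: dt\, dx
= \int_0^b (A - T' B)(T(x),x)\: dx - \int_0^b A(0,x)\: dx \:.
\end{equation}
Indeed, the Lipschitz function~$x \mapsto \int_0^{T(x)} B\, dt$ has the same value at~$0$ and~$b$,
so that its derivative integrates to zero.

\begin{Lemma} \label{lemmacurrent}
Every~$\phi \in \Per$ satisfies
\[ \|W \phi\|_T \leq \sqrt{2}\: \|\phi\| \:, \qquad
\|\phi\| \leq \sqrt{2}\: \|\phi\|_T \:, \qquad
\int_M |\phi|^2\: dt\, dx \leq b\, \|\phi\|^2 \:. \]
\end{Lemma}
\begin{proof}
By~\eqref{dirac}, we have~$\partial_t |\phi|^2 + \partial_x \la \phi, \Gamma \phi \ra = 0$.
Thus~\eqref{gauss} gives
\[ \int_0^b \la \phi, W \phi \ra (T(x),x)\: dx = \|\phi\|^2 \:. \]
The matrix~$W$ is diagonal with entries~$1 \pm T' \in [0,2]$. Hence~$W^2 \leq 2W$ and~$W \leq 2$,
proving the first two inequalities. For the third, we choose~$T$ constant and use that~$M$
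lies in the strip~$|t| \leq b/2$.
\end{proof}

In view of~\eqref{Sdef}, the third inequality shows that~$\|\Sig\| \leq b/(2\pi)$.

\subsection{Wirtinger's Inequality along the Boundary}
We recall Wirtinger's inequality (see~\cite[Section~7.7]{HLP}): If a Lipschitz function~$\eta$
vanishes at both ends of an interval of length~$\ell$, then
$\int |\eta|^2 \leq (\ell/\pi)^2 \int |\eta'|^2$. We fix an integer~$k \geq 1$ and set~$x_j = jb/k$.

\begin{Lemma} \label{lemmawirt}
Suppose that~$\theta \in \Per$ vanishes at the points~$(T(x_j), x_j)$ for~$j=0,\ldots,k$.
Then, with~$\psi = \partial_x \theta \in \Per$,
\[ \|\theta\|_T \leq \frac{\sqrt{2}\, b}{\pi k}\: \|\psi\| \qquad \text{and} \qquad
\|\theta\| \leq \frac{2 b}{\pi k}\: \|\psi\| \:. \]
\end{Lemma}
\begin{proof}
Consider the Lipschitz function~$\eta(x) = e^{i m T(x) \gamma^0}\, \theta(T(x),x)$.
Since~$\partial_t \theta = -\Gamma \psi - i m \gamma^0 \theta$, the mass terms cancel in its derivative,
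\[ \eta' = e^{i m T \gamma^0} \big( i m T' \gamma^0 \theta + T'\, \partial_t \theta + \psi \big)
= e^{i m T \gamma^0}\, W \psi \:. \]
The exponential is unitary. Applying Wirtinger's inequality on each interval~$[x_{j-1}, x_j]$ and
summing, we obtain~$\|\theta\|_T \leq \frac{b}{\pi k}\, \|W \psi\|_T$.
Both claims now follow from Lemma~\ref{lemmacurrent}.
\end{proof}

\subsection{Decay of the Eigenvalues}
\begin{proof}[Proof of Theorem~\ref{thmdecay}]
Let~$\theta, \phi \in \Per$ and~$\psi = \partial_x \theta$. Using~\eqref{dirac} together with
the relations~$\gamma^1 \Gamma = -\Gamma \gamma^1 = \gamma^0$
and~$\gamma^0 \gamma^1 = -\gamma^1 \gamma^0 = \Gamma$, we find
\begin{align*}
\partial_t \la \theta, \gamma^1 \phi \ra + \partial_x \la \theta, \gamma^0 \phi \ra
&= \la -\Gamma \psi - i m \gamma^0 \theta, \gamma^1 \phi \ra + \la \psi, \gamma^0 \phi \ra
+ \la \theta, \gamma^1 (\partial_t + \Gamma \partial_x) \phi \ra \\
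&= 2\, \la \psi, \gamma^0 \phi \ra + 2 i m\, \la \theta, \Gamma \phi \ra \:.
\end{align*}
We integrate over~$M$ by subtracting the formulas~\eqref{gauss} for~$T_+$ and~$T_-$.
With~$W_\pm = 1 - T'_\pm \Gamma$, this gives
\begin{equation} \label{identity}
\bra \psi | \phi \ket = \frac{1}{2} \sum_\pm \pm \int_0^b
\la \theta, \gamma^1 W_\pm \phi \ra (T_\pm(x), x)\: dx
- i m \int_M \la \theta, \Gamma \phi \ra\: dt\, dx \:.
\end{equation}

Next we choose the subspace. If~$\psi \in \Per$ satisfies the two
conditions~$\int_0^b \psi(0,x)\, dx = 0$, then~$\int_0^x \psi(0,y)\, dy$ is a trigonometric
polynomial. Let~$\theta \in \Per$ be the solution with these initial values.
It depends linearly on~$\psi$, satisfies~$\partial_x \theta = \psi$, and vanishes at the
corners~$(0,0)$ and~$(0,b)$. We impose the $4(k-1)$ further linear conditions
\[ \theta \big( T_\pm(x_j), x_j \big) = 0 \qquad \text{for } j=1,\ldots,k-1 \:. \]
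This defines a subspace~$V \subset \Per$ of codimension at most~$4k-2$.
For~$\psi \in V$, Lemma~\ref{lemmawirt} applies to both~$T_+$ and~$T_-$.
The matrices~$\gamma^1$ and~$\Gamma$ are unitary. Hence~\eqref{identity}, the Schwarz inequality
and the two lemmas yield, for all~$\phi \in \Per$,
\[ |\bra \psi | \phi \ket| \leq \frac{1}{2} \sum_\pm \|\theta\|_{T_\pm}\, \|W_\pm \phi\|_{T_\pm}
+ m b\, \|\theta\|\, \|\phi\| \leq \frac{2\, (1+mb)\, b}{\pi k}\: \|\psi\|\, \|\phi\| \:. \]
Since~$\Per$ is dense, we conclude that
\begin{equation} \label{onV}
\|\Sig \psi\| \leq \frac{(1+mb)\, b}{\pi^2 k}\: \|\psi\| \qquad \text{for all } \psi \in \overline{V} \:.
\end{equation}

Write~$\Per = V + E$ with~$\dim E \leq 4k-2$. The space~$\overline{V} + E$ is closed and dense,
so that~$\overline{V}$ has codimension at most~$4k-2$ in~$\Hil_m$.
Letting~$k \to \infty$ in~\eqref{onV}, we see that~$\Sig$ is a norm limit of operators of finite rank
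and thus compact. If~$n \geq 4k-1$, the span of the first~$n$ eigenvectors contains a non-zero
vector of~$\overline{V}$, and therefore
\[ |\lambda_n| \leq \frac{(1+mb)\, b}{\pi^2 k} \:. \]
For~$n \geq 3$ we take~$k = \lfloor (n+1)/4 \rfloor$. Then~$n \leq 4k+2 \leq 6k$, and~\eqref{newbound}
follows. For~$n \leq 2$, it follows from~$\|\Sig\| \leq b/(2\pi) \leq 3b/\pi^2$.
\end{proof}

\section{Lorentzian Surfaces in the Massless Case} \label{secsurface}
Let~$(M,N)$ and~$(\tilde{M}, \tilde{N})$ be two pairs as in Section~\ref{seccurved}.
The algebra~$C_0(N)$ of continuous functions vanishing at infinity acts on~$L^2(N, SN)$
by multiplication. In~\cite[Theorem~4.11]{FM}, reconstruction is expressed as the injectivity
of the functor which maps~$(M,N)$ to the isomorphism class of the
triple~$(C_0(N), \Hil_0, \Sig)$. Written out, this is the following statement.

\begin{Thm} \label{thmrec}
Let~$U : L^2(N, SN) \to L^2(\tilde{N}, S\tilde{N})$ be a unitary operator with
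\[ U\, C_0(N)\, U^{-1} = C_0(\tilde{N}) \qquad \text{and} \qquad
(U \oplus U)\, \Sig = \tilde{\Sig}\, (U \oplus U) \:. \]
Then there is an orientation-preserving isometry~$M \to \tilde{M}$ which maps~$N$ onto~$\tilde{N}$.
\end{Thm}

\subsection{Global Light-Cone Coordinates}
For a positively oriented orthonormal frame~$(e_0, e_1)$ with~$e_0$ future-directed, the null
directions~$e_0 - e_1$ and~$e_0 + e_1$ do not depend on the frame. We call their maximal integral
curves the \emph{left-} and \emph{right-moving rays}.
We identify~$N$ with an open interval of~$\R$ by an arc length parameter~$s$, such
that~$(\nu, \partial_s)$ is positively oriented, where~$\nu$ is the future-directed unit normal.
For~$p \in M$, let~$u(p)$ and~$v(p)$ be the points where the left- and right-moving rays
through~$p$ meet~$N$.

\begin{Lemma} \label{lemmacoord}
The map~$(u,v)$ is a diffeomorphism from~$M$ onto an open set~$\Omega \subset N \times N$,
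and it maps~$s \in N$ to~$(s,s)$. The sets~$\Omega \cap \{u=s\}$ and~$\Omega \cap \{v=s\}$ are
line segments containing~$(s,s)$. Moreover,
\[ g = -f^2\, du\, dv \qquad \text{with} \qquad
0 < f \in C^\infty(\Omega) \:,\quad f(s,s)=1 \:. \]
\end{Lemma}
\begin{proof}
Let~$X$ be a future-directed vector field tangent to the left-moving rays, of unit length in some
complete Riemannian metric. Its flow is complete. Each flow line is an inextendible causal
curve, so that it meets~$N$ exactly once, and it does so transversally.
Hence the flow defines a diffeomorphism~$\R \times N \to M$.
It follows that~$u$ is a smooth submersion whose level sets are the left-moving rays.
The same holds for~$v$ and the right-moving rays.

The two null directions are distinct. Thus~$du$ and~$dv$ are linearly independent, and~$v$ is strictly
monotone along the ray~$\{u=s\}$. This shows that~$(u,v)$ is an injective local diffeomorphism,
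and that it maps this ray onto a segment containing~$(s,s)$. The same argument applies to~$\{v=s\}$.
Finally, $\partial_u$ and~$\partial_v$ are null, so that~$g = G\, du\, dv$ with a nowhere vanishing
function~$G$. On the diagonal, $G = g(\partial_s, \partial_s) = -1$. As~$M$ is connected, $G$ is negative.
\end{proof}

\subsection{Localizing the Fermionic Signature Operator}
We identify~$M$ with~$\Omega$ and set~$u = x+t$ and~$v = x-t$. Then
\[ g = f^2\, (dt^2 - dx^2) \:, \qquad d\mu = \tfrac{1}{2}\, f^2\, du\, dv \:, \]
and~$(\partial_t, \partial_x) = (\nu, \partial_s)$ along~$N$.
We trivialize the spinors by means of the orthonormal frame~$f^{-1} (\partial_t, \partial_x)$.
This identifies~$L^2(N,SN)$ with~$L^2(N)$ and the spin scalar product with~$\la ., \gamma^0 . \ra$.
By conformal covariance (see~\cite{hitchin, baum}), the Dirac operator of~$g$
is~$f^{-3/2}\, \Dir\, f^{1/2}$. Since~$f=1$ on~$N$, the solution with initial
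data~$(\alpha, \beta)$ is
\[ f^{-\frac{1}{2}}\, \big( \alpha(u), \beta(v) \big) \:. \]
Let~$\Sig_{LR}$ be the block of~$\Sig$ which maps right-handed to left-handed data.
Evaluating the definition of~$\Sig$ for the data~$(\alpha, 0)$ and~$(0,\beta)$, we obtain
\begin{equation} \label{kernel}
4 \pi \int_N \overline{\alpha}\; \Sig_{LR}\, \beta\: ds
= \int_\Omega \overline{\alpha(u)}\, f(u,v)\, \beta(v)\: du\, dv
\qquad \text{for all } \alpha, \beta \in C^\infty_c(N) \:.
\end{equation}
For relatively compact open intervals~$I, J \subset N$, we introduce the operator norm
\[ \rho(I,J) = 4 \pi\, \| \chi_I\, \Sig_{LR}\, \chi_J \| \:, \]
where~$\chi_I$ denotes multiplication by the characteristic function of~$I$.

\begin{Lemma} \label{lemmarho}
We have~$\rho(I,J)>0$ if and only if~$I \times J$ meets~$\Omega$. If~$I \times J \subset \Omega$, then
\begin{equation} \label{rhobound}
\inf_{I \times J} f \:\leq\: \frac{\rho(I,J)}{\sqrt{|I|\, |J|}} \:\leq\: \sup_{I \times J} f \:.
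\end{equation}
\end{Lemma}
\begin{proof}
The number~$\rho(I,J)$ is the supremum of the absolute value of~\eqref{kernel} over
all~$\alpha \in C^\infty_c(I)$ and~$\beta \in C^\infty_c(J)$ of $L^2$-norm one.
Since~$f$ is positive and~$\Omega$ is open, the first claim follows by testing with non-negative functions.
The upper bound in~\eqref{rhobound} is the Schwarz inequality. For the lower bound, we let
non-negative functions~$\alpha$ and~$\beta$ converge in~$L^2$ to the constants~$|I|^{-1/2}$ and~$|J|^{-1/2}$.
\end{proof}

\subsection{The Reconstruction Theorems}
\begin{proof}[Proof of Theorem~\ref{thmrec}]
By Gelfand duality, every $*$-isomorphism~$C_0(N) \to C_0(\tilde{N})$ is induced by a homeomorphism.
Thus there is a homeomorphism~$h : N \to \tilde{N}$ with~$U \varphi\, U^{-1} = \varphi \circ h^{-1}$ for
all~$\varphi \in C_0(N)$. The range of the projection~$\chi_I$ is the closed span of the ranges
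of those~$\varphi$ which vanish outside~$I$. Hence~$U \chi_I\, U^{-1} = \chi_{h(I)}$.
Since also~$U \Sig_{LR}\, U^{-1} = \tilde{\Sig}_{LR}$, it follows that
\begin{equation} \label{rhoeq}
\rho(I,J) = \tilde{\rho} \big( h(I), h(J) \big) \:.
\end{equation}
From this identity we recover, in turn, the metric of~$N$, the set~$\Omega$ and the function~$f$.

Fix~$s \in N$, let~$I=J$ be the interval between~$s$ and~$s'$, and let~$s' \to s$.
Both~$f$ and~$\tilde{f}$ are equal to one on the diagonal. Therefore, \eqref{rhobound} and~\eqref{rhoeq} give
\[ \frac{|h(s') - h(s)|}{|s'-s|} = \frac{|h(I)|}{|I|} \longrightarrow 1 \:. \]
As~$h$ is monotone, we conclude that~$h(s) = \pm s + s_0$.
The map~$h \times h$ thus preserves~$du\, dv$ and~$du \wedge dv$. We use it to regard~$\tilde{\Omega}$ as a
subset of~$N \times N$, so that~\eqref{rhoeq} becomes~$\rho = \tilde{\rho}$.

We next show that~$\Omega = \tilde{\Omega}$. Both sets contain the diagonal.
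Let~$(a,c) \in \Omega$ with~$a>c$ (for~$a<c$, exchange the roles of~$u$ and~$v$).
Being open, $\Omega$ contains a small rectangle~$I \times J$ on which~$u>a$ and~$v<c$.
By Lemma~\ref{lemmarho}, this rectangle contains a point~$(a',c')$ of~$\tilde{\Omega}$,
and~$c'<c<a<a'$. According to Lemma~\ref{lemmacoord}, we do not leave~$\tilde{\Omega}$ when
moving towards the diagonal along a coordinate line. Doing so twice, we find
that~$(a,c') \in \tilde{\Omega}$ and then that~$(a,c) \in \tilde{\Omega}$.
Hence~$\Omega \subset \tilde{\Omega}$, and equality holds by symmetry.

Finally, we let~$I \times J$ shrink to a point of~$\Omega$. Then~\eqref{rhobound} shows
that~$f = \tilde{f}$. Thus~$h \times h$ is the desired isometry.
\end{proof}

As a special case, we obtain~\cite[Theorem~2.14]{FM}.

\begin{Corollary} \label{corflat}
Let~$M, \tilde{M} \subset \R^{1,1}$ be Minkowski drums with Cauchy surfaces~$N$ and~$\tilde{N}$, and
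let~$m=0$. Suppose that an isometry~$N \to \tilde{N}$ identifies~$\Sig$ with~$\tilde{\Sig}$.
Then there is~$\Lambda \in \R^{1,1} \rtimes \mathrm{SO}(1,1)$
with~$\Lambda M = \tilde{M}$ and~$\Lambda N = \tilde{N}$.
\end{Corollary}
\begin{proof}
The Cauchy surfaces are non-compact, because~$x$ is strictly monotone along spacelike curves.
The given isometry induces an operator~$U$ as in Theorem~\ref{thmrec}.
The resulting isometry~$M \to \tilde{M}$ preserves the flat Levi-Civita connection, so that its
second derivatives vanish. As~$M$ is connected, it is the restriction of a Poincar\'e
transformation. Its determinant is one because it preserves the orientation.
\end{proof}

\end{document}
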